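\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\Mod{\mathrm{Mod}}
\def\Aut{\mathrm{Aut}}
\def\lk{\mathrm{lk}}
\def\st{\mathrm{st}}
\def\C{\mathcal C}
\def\XX{\mathfrak X}

\title{A short proof that finite rigid sets exhaust the curve complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aramayona and Leininger showed that the curve complex of an orientable surface
of finite type is an increasing union of finite rigid sets. We give a short
proof, by induction on complexity, which assumes no earlier rigidity theorem.
\end{abstract}

\maketitle

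\section{Introduction}

Let $S=S_{g,n}$ be the connected orientable surface of genus $g$ with $n$
punctures, and let $\xi(S)=3g-3+n$ be its complexity. The curve complex $\C(S)$
records which isotopy classes of essential simple closed curves on $S$ can be
made disjoint. By work of Ivanov \cite{Ivanov}, Korkmaz \cite{Korkmaz} and Luo
\cite{Luo}, all of its automorphisms come from the extended mapping class group
$\Mod^\pm(S)$, provided $S\neq S_{1,2}$.

A subcomplex $Y\subset\C(S)$ is called {\em rigid} if each locally injective
simplicial map $Y\to\C(S)$ is induced by an element of $\Mod^\pm(S)$. Aramayona
and Leininger found finite rigid sets in \cite{AL1}, and enlarged them in
\cite{AL2} to obtain the following theorem, of which we give a new proof:

\begin{theorem}\label{main}
For every $S=S_{g,n}\ne S_{1,2}$ there are subcomplexes
$\XX_1\subset\XX_2\subset\ldots$ of $\C(S)$ such that:
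\begin{enumerate}
\item each $\XX_i$ is finite and rigid;
\item the pointwise stabilizer of each $\XX_i$ in $\Mod^\pm(S)$ acts trivially
on $\C(S)$, and is the trivial group if $\xi(S)\ge2$ and $S\ne S_{2,0}$;
\item $\bigcup_{i\ge1}\XX_i=\C(S)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{AL2} the stabilizers are simply said to be trivial. If $\xi(S)\le1$ or
$S=S_{2,0}$, then some nontrivial mapping class fixes every curve, so for these
surfaces that assertion has to be read as in (2).
\end{remark}

\begin{remark}
As in \cite{AL2}, the theorem extends to $S_{1,2}$ once $\Aut(\C(S))$ takes the
place of $\Mod^\pm(S)$; see Section \ref{S:exceptional}.
\end{remark}

Our argument uses neither the theorem of Ivanov, Korkmaz and Luo nor that of
\cite{AL1}. It therefore reproves both, along with the following result of
Shackleton \cite{Shackleton}:

\begin{corollary}\label{C:Shackleton}
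If $S\ne S_{1,2}$, then each locally injective simplicial self-map of $\C(S)$
is induced by an element of $\Mod^\pm(S)$.
\end{corollary}

The proof in \cite{AL2} starts from the explicit rigid sets of \cite{AL1} and
enlarges them until they overlap well with their images under generators of the
mapping class group. It requires separate constructions in genus $0$, $1$ and
at least $2$. Hern\'andez Hern\'andez \cite{HH1,HH2} gave a second proof, by
showing that every curve is reached from the sets of \cite{AL1} by repeatedly
adjoining uniquely determined curves. This too is done by following explicit
curves under explicit generators, separately in genus $0$, $1$, $2$ and at
least $3$.

Two observations let us dispense with these constructions. First, every curve
is reached in this way from the star of one curve $\alpha$ and one curve
$\beta$ crossing it (Proposition \ref{P:generate}). Because the pants graph is
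connected, this only has to be checked on $S_{0,5}$. Second, once a set of
curves determines all the others, any finite set of auxiliary curves may be
used to control it, and we never need to know how those curves are determined
(Lemma \ref{L:absorb}). It then suffices to cut along $\alpha$, apply
induction, and correct the image of $\beta$ by a twist.

The remaining ideas are borrowed. Adjoining uniquely determined curves is a
device of \cite{AL1,AL2}, and exhausting $\C(S)$ by this operation alone is the
idea of \cite{HH1}. Lemma \ref{L:detect} combines the pentagon argument of
Ivanov and Luo with arguments from \cite[Sections 2 and 4]{AL1}. Cutting and
inducting is how Luo and Shackleton treat maps defined on all of $\C(S)$, and
Ilbira and Korkmaz \cite{IK} use induction on the genus to find finite rigid
sets for nonorientable surfaces. The reduction to complexity two is in the
spirit of \cite{Luo}, and of Tits's rigidity theorem for spherical buildings
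\cite[Chapter 4]{Tits}.

\medskip

\noindent{\bf Plan of the paper.} Section \ref{S:definitions} collects the
topological facts we use and shows how to recognize the pair $\alpha,\beta$.
Section \ref{S:enlarging} reduces Theorem \ref{main} to a statement suited to
induction. The base case is proved in Section \ref{S:five} and the inductive
step in Section \ref{S:higher}. Section \ref{S:exceptional} covers the few
surfaces left over.

\section{Definitions}\label{S:definitions}

Unless stated otherwise, $\xi(S)\ge2$. A {\em curve} is an isotopy class of
simple closed curves bounding neither a disk nor a once-punctured disk. We
represent curves by geodesics of a complete hyperbolic metric of finite area,
so that any two are in minimal position. We call two curves {\em disjoint} if
they are distinct and do not meet. A {\em multicurve} is a set of pairwise
disjoint curves, and the nonempty multicurves are the simplices of $\C(S)$. The
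maximal ones, or {\em pants decompositions}, have $\xi(S)$ elements. We will
need the connectivity of the pants graph, in the following weak form:

\begin{theorem}[\cite{HT,HLS}]\label{T:pants}
Any two pants decompositions of $S$ are joined by a finite sequence of pants
decompositions, each obtained from the previous one by replacing one curve.
\end{theorem}

For a set of curves $A$, let $\lk(A)$ be the set of curves disjoint from every
element of $A$, and put $\st(\alpha)=\{\alpha\}\cup\lk(\alpha)$. If $Q$ is a
multicurve, we regard the components of $S\setminus Q$ as punctured surfaces.
Their complexities add up to $\xi(S)-|Q|$, and their curves are the elements of
$\lk(Q)$.

A set of curves $Y$ stands also for the subcomplex it spans. A simplicial map
$\phi\colon Y\to\C(S)$ is {\em locally injective} if it is injective on the
star in $Y$ of each vertex. Such a map sends disjoint curves to disjoint
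curves, and does not identify two curves that are both disjoint from a third
curve of $Y$. It stays locally injective when restricted to a subset or
composed with a mapping class.

\subsection{Farey neighbors}
Let $N$ be a surface of complexity one, that is, a one-holed torus or a
four-holed sphere. Any two distinct curves of $N$ intersect. They are
{\em Farey neighbors} if they meet once in the first case, or twice in the
second. Two Farey neighbors have exactly two Farey neighbors in common. Each
essential arc of $N$ misses exactly one curve of $N$, which gives:
\begin{itemize}
\item[$(*)$] If $N$ is a complexity one component of the complement of a
multicurve, then a curve crossing $\partial N$ is disjoint from at most one
curve of $N$.
\end{itemize}

\begin{definition}[Basic pair]
A pair of curves $(\alpha,\beta)$ is {\em basic} if $\alpha$ and $\beta$ are
Farey neighbors in a subsurface $N\subset S$ which is a one-holed torus if
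$g\ge1$, and a disk with three punctures if $g=0$. We write
$\sigma(\alpha,\beta)$ for the curve $\partial N$.
\end{definition}

By the change of coordinates principle \cite[Section 1.3]{FM}, $\Mod^\pm(S)$ is
transitive on basic pairs. Given one, let $f_\alpha$ be the Dehn twist about
$\alpha$ if $g\ge1$, and the half twist about $\alpha$ if $g=0$. Then
$f_\alpha$ fixes $\st(\alpha)$ pointwise, and $k\mapsto f_\alpha^k(\beta)$ is a
bijection from $\mathbb Z$ to the set of Farey neighbors of $\alpha$ in $N$.

\subsection{Surfaces of complexity two}\label{S:two}
Each curve on $S_{0,5}$ surrounds a unique arc joining two distinct punctures,
and we describe curves by these arcs. Two curves are disjoint exactly when
their arcs are disjoint, endpoints included. They form a basic pair exactly
when their arcs share one endpoint and nothing else.

Place the punctures $p_i$, $i\in\mathbb Z/5$, in cyclic order on the equator.
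The {\em side} $\epsilon_i$ is the arc of the equator from $p_i$ to $p_{i+1}$.
The {\em diagonals} $\delta_i^+$ and $\delta_i^-$ join $p_{i-1}$ to $p_{i+1}$
through the northern and southern hemisphere, respectively. Thus $\epsilon_i$
is disjoint from $\epsilon_{i\pm2}$, and $(\epsilon_i,\epsilon_{i+1})$ is
basic.

View $S_{1,2}$ as the double cover of the sphere branched over
$p_0,\ldots,p_3$, punctured at the two preimages of $p_4$. Sending a curve to a
component of its preimage is an isomorphism $\C(S_{0,5})\to\C(S_{1,2})$; see
\cite[Lemma 2.1(a)]{Luo}. It takes $\epsilon_0,\epsilon_1$ to the preimages of
their arcs, which cross once. By transitivity on basic pairs, we obtain:

\begin{lemma}\label{L:model}
If $\xi(V)=2$ and $(\alpha,\beta)$ is a basic pair on $V$, then some
isomorphism $\C(S_{0,5})\to\C(V)$ takes $(\epsilon_0,\epsilon_1)$ to
$(\alpha,\beta)$. \qed
\end{lemma}

We also recall \cite[Lemma 4.3]{Luo}:

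\begin{lemma}\label{L:unique}
On a surface of complexity two, at most one curve is disjoint from each of two
given distinct curves.
\end{lemma}

\begin{proof}
We may work on $S_{0,5}$. If $\gamma$ is disjoint from both curves, then they
lie in the four-holed sphere $N$ bounded by $\gamma$. Any other curve either
lies in $N$ or crosses $\gamma$, and so by $(*)$ is not disjoint from both.
\end{proof}

\subsection{Detecting basic pairs}
The next lemma is our only means of passing from combinatorics to topology.

\begin{lemma}\label{L:detect}
Let $(\alpha,\beta)$ be a basic pair on $S\ne S_{1,2}$, and let
$\sigma=\sigma(\alpha,\beta)$. There is a finite set
$Z(\alpha,\beta)\supset\{\alpha,\beta,\sigma\}$ such that, for every locally
injective simplicial map $\phi\colon Z(\alpha,\beta)\to\C(S)$, the pair
$(\phi(\alpha),\phi(\beta))$ is basic and
$\sigma(\phi(\alpha),\phi(\beta))=\phi(\sigma)$.
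\end{lemma}

\begin{proof}
Extend $\{\alpha,\sigma\}$ to a pants decomposition
$P=R\sqcup\{\alpha,\sigma\}$. The component $V$ of $S\setminus R$ containing
$\alpha$ and $\sigma$ has complexity two, and $(\alpha,\beta)$ is basic on $V$.
By Lemma \ref{L:unique}, the isomorphism of Lemma \ref{L:model} takes
$\epsilon_3$ to $\sigma$. Let $\mu,\nu\in\lk(R)$ be the images of
$\epsilon_2,\epsilon_4$. They differ from $\sigma$, and consecutive curves in
the list $\alpha,\mu,\nu,\beta$ are disjoint. For each $\gamma\in R$ choose
$\gamma^*\in\lk(P\setminus\{\gamma\})$ other than $\gamma$. Being disjoint from
$\alpha$ and $\sigma$, the curve $\gamma^*$ lies on the other side of $\sigma$
from $\alpha$, so it is disjoint from $\beta$ too. Put
\[ Z_0(\alpha,\beta)=P\cup\{\beta,\mu,\nu\}\cup\{\gamma^*\mid\gamma\in R\}, \]
and let $\phi$ be a locally injective simplicial map on this set.

Suppose the set contains a multicurve $Q$ with $\xi(S)-1$ elements and two
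distinct curves of $\lk(Q)$. The images of these two curves are distinct and
lie in the unique complexity one component of $S\setminus\phi(Q)$, so they
intersect. Taking $Q=R\cup\{\sigma\}$, we see that $\phi(\alpha)$ and
$\phi(\beta)$ are distinct curves in a complexity one component $M$ of
$S\setminus\phi(R\cup\{\sigma\})$. Taking $Q=R\cup\{\alpha\}$ and
$Q=R\cup\{\beta\}$, we see that $\phi(\mu)$ and $\phi(\nu)$ cross
$\phi(\sigma)$. Taking $Q=P\setminus\{\gamma\}$, we see that $\phi(\gamma^*)$
crosses $\phi(\gamma)$.

Since $\phi(\gamma^*)$ is disjoint from $\phi(\alpha)$ and $\phi(\beta)$, it
follows from $(*)$ that no curve of $\phi(R)$ lies in $\partial M$. Hence
$\partial M=\phi(\sigma)$. If $M$ lay on both sides of $\phi(\sigma)$, then $S$
would be a four-holed sphere with two holes glued together, namely $S_{1,2}$.
So $M$ is a one-holed torus or a disk with three punctures.

The curves $\phi(\mu)$ and $\phi(\nu)$ contain disjoint essential arcs of $M$,
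which miss $\phi(\alpha)$ and $\phi(\beta)$ respectively. The arcs are not
parallel, as $\phi(\alpha)\ne\phi(\beta)$. In a one-holed torus, two such arcs
have a disk as complement, and the curves missing them meet once. In a disk
with three punctures, they cut off two disjoint once-punctured disks, and the
curves missing them meet twice. Thus $\phi(\alpha)$ and $\phi(\beta)$ are Farey
neighbors in $M$.

It remains to ensure that $M$ has the right type. If $g=0$ or $n\le2$, only one
of the two types occurs in $S$, and we take
$Z(\alpha,\beta)=Z_0(\alpha,\beta)$. Otherwise there are three pairwise
disjoint curves $\beta_1=\beta,\beta_2,\beta_3$ meeting $\alpha$ once: take
parallel copies of $\beta$ in the closed surface, separated from one another by
punctures. Let $Z(\alpha,\beta)=\bigcup_jZ_0(\alpha,\beta_j)$, so that the
above applies to each pair $(\alpha,\beta_j)$. Suppose $M$ is a disk. Then
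$\phi(\alpha)$ bounds a twice-punctured disk $D$. In particular it separates,
so for every $j$ the curves $\phi(\alpha),\phi(\beta_j)$ are Farey neighbors in
a disk with three punctures. Hence $\phi(\beta_j)$ bounds a twice-punctured
disk containing a puncture of $D$. These three disks are pairwise disjoint,
because their boundaries are disjoint curves. But $D$ has only two punctures, a
contradiction.
\end{proof}

\section{Enlarging finite sets}\label{S:enlarging}

In this section we reduce the construction of an exhaustion to that of a single
finite set. The enlargement we use is the one from \cite{AL2,HH1}:

\begin{definition}[Generating set]
A finite set of curves $A$ {\em uniquely determines} $\gamma$ if
$\lk(A)=\{\gamma\}$. Given $Y\subset\C(S)$, put $Y^0=Y$, and form $Y^{r+1}$ by
adding to $Y^r$ all curves uniquely determined by its finite subsets. We say
that $Y$ is {\em closed} if $Y^1=Y$, and that $Y$ {\em generates} $\C(S)$ if
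the set $\langle Y\rangle=\bigcup_rY^r$ is all of $\C(S)$.
\end{definition}

Thus $\langle Y\rangle$ is the smallest closed set containing $Y$. If $Y$ is
finite then so is each $Y^r$. All these notions are preserved by isomorphisms
of curve complexes.

\begin{lemma}\label{L:restrict}
Let $Q$ be a multicurve such that $\lk(Q)=\C(V)$ for a component $V$ of
$S\setminus Q$ with $\xi(V)\ge2$. If $\Lambda\subset\C(S)$ is closed and
contains $Q$ and a generating set of $\C(V)$, then it contains $\C(V)$.
\end{lemma}

\begin{proof}
A curve uniquely determined by $A$ in $\C(V)$ is uniquely determined by
$A\cup Q$ in $\C(S)$. Hence $\Lambda\cap\C(V)$ is closed in $\C(V)$.
\end{proof}

In the next lemma, neither $K$ nor $Z$ is required to be rigid.

\begin{lemma}\label{L:absorb}
Let $K\subset Z$ be finite sets of curves, where $K$ generates $\C(S)$. Suppose
that every locally injective simplicial map $Z\to\C(S)$ agrees on $K$ with an
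element of $\Mod^\pm(S)$. Then $K^r$ is rigid for all large $r$.
\end{lemma}

\begin{proof}
Take any $r$ with $Z\subset K^r$, and let $\phi\colon K^r\to\C(S)$ be locally
injective and simplicial. After composing with a mapping class, we may assume
that $\phi$ fixes $K$ pointwise. Suppose it fixes $K^j$ pointwise, where $j<r$,
and let $\gamma$ be uniquely determined by $A\subset K^j$. Then
$\phi(\gamma)\in\lk(\phi(A))=\lk(A)=\{\gamma\}$. So $\phi$ fixes $K^{j+1}$
pointwise, and by induction it is the identity.
\end{proof}

Here is the statement that we will prove by induction on $\xi(S)$:

\begin{theorem}\label{T:induction}
Suppose $\xi(S)\ge2$ and $S\ne S_{1,2},S_{2,0}$. There is a finite set of
curves $K$ such that:
\begin{enumerate}
\item $K$ generates $\C(S)$;
\item $K$ has trivial pointwise stabilizer in $\Mod^\pm(S)$;
\item $K^r$ is rigid for all large $r$.
\end{enumerate}
\end{theorem}

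For these surfaces, Theorem \ref{main} follows by setting $\XX_i=K^{r+i}$ with
$r$ large. Before turning to the induction, we deduce the corollary.

\begin{proof}[Proof of Corollary \ref{C:Shackleton}]
By Theorem \ref{main}, the map agrees on $\XX_i$ with some
$h_i\in\Mod^\pm(S)$. As $h_i$ and $h_1$ agree on $\XX_1$, they act in the same
way on $\C(S)$. So the map agrees with $h_1$ on every $\XX_i$.
\end{proof}

\section{The five-punctured sphere}\label{S:five}

In this section we prove Theorem \ref{T:induction} for $S=S_{0,5}$. In the
notation of Section \ref{S:two}, the set we use is
\[ K_0=\{\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_3,\delta_3^+\}. \]
The sides and diagonals, and their images under half twists, also underlie the
treatment of this surface in \cite{AL2,HH2}. Here we need to know the images of
the sides only.

\begin{lemma}\label{L:five}
The set $K_0$ generates $\C(S_{0,5})$.
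\end{lemma}

\begin{proof}
Let $E$ be the set of five sides and $\Delta$ the set of ten diagonals. The
diagonal $\delta_{i+1}^\mp$ is disjoint from $\delta_i^\pm$ and from
$\epsilon_{i+3}$, so these two curves uniquely determine it, by Lemma
\ref{L:unique}. Since $5$ is odd, iterating
$\delta_i^\pm\mapsto\delta_{i+1}^\mp$ runs through all of $\Delta$. Therefore
{\em a closed set containing $E$ and one diagonal contains $\Delta$}. As
$\{\epsilon_1,\epsilon_2\}$ uniquely determines $\epsilon_4$, the set
$\Lambda=\langle K_0\rangle$ contains $E\cup\Delta$.

Let $f$ be the left or right half twist about a side $\epsilon_i$. It fixes
$\epsilon_i$ and $\epsilon_{i\pm2}$, and takes $\epsilon_{i\pm1}$ to diagonals.
So the closed set $f^{-1}(\Lambda)$ contains $E$. It also contains the diagonal
$f^{-1}(\epsilon_{i+1})$, hence all of $\Delta$, and hence $\Lambda$. That is,
$f(\Lambda)\subset\Lambda$. These half twists generate the
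orientation-preserving mapping class group of $S_{0,5}$
\cite[Corollary 4.15]{FM}, which is transitive on curves. Thus
$\Lambda=\C(S_{0,5})$.
\end{proof}

\begin{corollary}\label{C:two}
If $\xi(V)=2$, then each of the following generates $\C(V)$:
\begin{enumerate}
\item $\st(\alpha)\cup\{\beta\}$, for any basic pair $(\alpha,\beta)$ on $V$;
\item $\st(\gamma)\cup\st(\eta)$, for any two disjoint curves $\gamma,\eta$ on
$V$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{L:model} we may take $V=S_{0,5}$, with
$(\alpha,\beta)=(\epsilon_0,\epsilon_1)$ in (1). In (2), a change of
coordinates gives $(\gamma,\eta)=(\epsilon_0,\epsilon_3)$. Both sets then
contain $K_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:induction} for $S=S_{0,5}$]
Part (1) is Lemma \ref{L:five}. The arcs $\epsilon_0,\ldots,\epsilon_3$ form an
embedded path through the five punctures, whose complement is a disk. By the
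Alexander method \cite[Section 2.3]{FM}, the only nontrivial mapping class
fixing all four is the reflection $\rho$ in the equator. As $\rho$ exchanges
$\delta_3^+$ and $\delta_3^-$, part (2) follows.

For (3), let $Z$ be the union of the sets given by Lemma \ref{L:detect} for all
basic pairs in $K_0$, and let $\phi\colon Z\to\C(S)$ be locally injective and
simplicial. Consider the geodesic arcs of
$\phi(\epsilon_0),\ldots,\phi(\epsilon_3)$. Consecutive ones share an endpoint
and nothing else, while the others are disjoint, endpoints included. So they
too form an embedded path through the five punctures, and after composing with
a mapping class we may assume that $\phi$ fixes
$\epsilon_0,\ldots,\epsilon_3$. Now $\phi(\delta_3^+)$ is a common Farey
neighbor of $\epsilon_2$ and $\epsilon_3$ in the four-holed sphere bounded by
$\epsilon_0$, so it is $\delta_3^+$ or $\delta_3^-$. Thus $\phi$ agrees on
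$K_0$ with the identity or with $\rho$, and Lemma \ref{L:absorb} applies.
\end{proof}

\section{Surfaces of higher complexity}\label{S:higher}

We first extend part (1) of Corollary \ref{C:two} to all surfaces with
$\xi(S)\ge 2$.

\begin{proposition}\label{P:generate}
If $(\alpha,\beta)$ is a basic pair on $S$, then $\st(\alpha)\cup\{\beta\}$
generates $\C(S)$.
\end{proposition}

\begin{proof}
Let $\Lambda=\langle\st(\alpha)\cup\{\beta\}\rangle$. For a pants decomposition
$P$ and $\gamma\in P$, write $F(P,\gamma)=\lk(P\setminus\{\gamma\})$. Call $P$
{\em full} if $F(P,\gamma)\subset\Lambda$ for all $\gamma\in P$. A full pants
decomposition lies in $\Lambda$, since $\gamma\in F(P,\gamma)$. So it is enough
to show that every pants decomposition is full.

Consider first a pants decomposition
$P=R\sqcup\{\alpha,\sigma(\alpha,\beta)\}$. For $\gamma\ne\alpha$ we have
$F(P,\gamma)\subset\lk(\alpha)\subset\Lambda$. The pair $(\alpha,\beta)$ is
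basic on the complexity two component $V$ of $S\setminus R$, so Corollary
\ref{C:two}(1) and Lemma \ref{L:restrict} give
$F(P,\alpha)\subset\C(V)\subset\Lambda$. Hence $P$ is full.

Next let $P$ be any full pants decomposition, and let $P'$ be obtained from it
by replacing $\gamma$ with $\gamma'$. By Theorem \ref{T:pants}, it remains to
show that $P'$ is full. Certainly $F(P',\gamma')=F(P,\gamma)\subset\Lambda$.
For any other $\eta\in P'$, put $R=P\setminus\{\gamma,\eta\}$.

If $\gamma$ and $\eta$ lie in different components of $S\setminus R$, then both
components have complexity one, and $\gamma'$ lies in that of $\gamma$. So
$F(P',\eta)$ and $F(P,\eta)$ are both the set of curves in the component of
$\eta$, and $F(P',\eta)\subset\Lambda$.

Otherwise $\gamma$ and $\eta$ lie in a single component $V$, of complexity two.
Their links in $\C(V)$ are $F(P,\eta)$ and $F(P,\gamma)$, so $\Lambda$ contains
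their stars in $\C(V)$. Corollary \ref{C:two}(2) and Lemma \ref{L:restrict} now
give $F(P',\eta)\subset\C(V)\subset\Lambda$.
\end{proof}

We can now carry out the inductive step.

\begin{proof}[Proof of Theorem \ref{T:induction} for $\xi(S)\ge3$]
Fix a basic pair $(\alpha,\beta)$, and let $\Sigma$ be the component of
$S\setminus\alpha$ of complexity $\xi(S)-1$, so that $\C(\Sigma)=\lk(\alpha)$.
If $g\ge1$ then $\Sigma=S_{g-1,n+2}$, and two of its punctures come from
$\alpha$. If $g=0$ then $\Sigma=S_{0,n-1}$, and one puncture does. Call these
punctures {\em new}. Restriction defines a homomorphism from the stabilizer of
$\alpha$ in $\Mod^\pm(S)$ to $\Mod^\pm(\Sigma)$. Its kernel is generated by
$f_\alpha$, and its image consists of the classes preserving the set of new
punctures; see \cite[Section 3.6]{FM}.

We have $\Sigma\ne S_{2,0}$ because $\Sigma$ is punctured, and
$\Sigma\ne S_{1,2}$ because $S\ne S_{2,0}$. So induction provides a set
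$K_\Sigma\subset\C(\Sigma)$ as in the theorem. We claim that
\[ K=K_\Sigma\cup\{\alpha,\beta\} \]
has the three required properties.

\smallskip

(1) By Lemma \ref{L:restrict}, $\langle K\rangle$ contains $\st(\alpha)$. It
also contains $\beta$, so $K$ generates $\C(S)$ by Proposition
\ref{P:generate}.

\smallskip

(2) A mapping class fixing $K$ pointwise restricts to the trivial class on
$\Sigma$, so it equals $f_\alpha^k$ for some $k$. It fixes $\beta$, so $k=0$.

\smallskip

(3) For any basic pair $(\alpha,\gamma)$, the curve $\sigma(\alpha,\gamma)$
bounds a twice-punctured disk in $\Sigma$ containing every new puncture. It
bounds no other twice-punctured disk in $\Sigma$, since $\xi(\Sigma)\ge2$.
Choose basic pairs $(\alpha,\beta_1)$ and $(\alpha,\beta_2)$, with
$\beta_1=\beta$, whose disks $D_1,D_2$ have only the new punctures in common.
If $g\ge1$ we can take $\beta_2=\beta$; if $g=0$ we let $D_2$ contain a
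different puncture of $S$ from $D_1$. Write $\sigma_j=\sigma(\alpha,\beta_j)$.
For large $r$, the set $X=K_\Sigma^r$, formed in $\C(\Sigma)$, is rigid in
$\C(\Sigma)$ and contains $\sigma_1$ and $\sigma_2$. Put
\[ Z=X\cup Z(\alpha,\beta_1)\cup Z(\alpha,\beta_2), \]
and let $\phi\colon Z\to\C(S)$ be locally injective and simplicial. By Lemma
\ref{L:absorb}, it suffices to make $\phi$ the identity on $K$ by composing it
with mapping classes.

The pair $(\phi(\alpha),\phi(\beta))$ is basic by Lemma \ref{L:detect}, so we
may assume that $\phi(\alpha)=\alpha$. Then $\phi(X)\subset\C(\Sigma)$, and
$\phi$ agrees on $X$ with some $h\in\Mod^\pm(\Sigma)$. By Lemma \ref{L:detect}
again, $h(\sigma_j)=\sigma(\alpha,\phi(\beta_j))$, so $h(D_j)$ contains every
new puncture. Thus $h^{-1}$ sends each new puncture to a puncture common to
$D_1$ and $D_2$, that is, to a new one. It follows that $h$ is the restriction
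of a mapping class of $S$ fixing $\alpha$. Composing with its inverse, we may
assume that $\phi$ fixes $X\cup\{\alpha\}$ pointwise.

Finally, $(\alpha,\phi(\beta))$ is basic and
$\sigma(\alpha,\phi(\beta))=\phi(\sigma_1)=\sigma(\alpha,\beta)$. Hence
$\phi(\beta)=f_\alpha^k(\beta)$ for some $k$, and $f_\alpha^{-k}\circ\phi$ is
the identity on $K$.
\end{proof}

\section{Exceptional surfaces}\label{S:exceptional}

It remains to prove Theorem \ref{main} when $S=S_{2,0}$ or $\xi(S)\le1$. These
cases are handled as in \cite{AL2}.

\begin{proof}[Proof of Theorem \ref{main} for $S=S_{2,0}$]
View $S$ as the double cover of the sphere branched over six points. Sending a
curve to a component of its preimage is an isomorphism $\C(S_{0,6})\to\C(S)$
\cite[Lemma 2.1(a)]{Luo}. Every homeomorphism of $S_{0,6}$ lifts to $S$, so
this isomorphism takes rigid sets to rigid sets. It therefore carries the
exhaustion $(K^{r+i})_i$ of $\C(S_{0,6})$ to an exhaustion of $\C(S)$ by finite
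rigid sets. Each of them generates $\C(S)$, so a mapping class fixing one of
them pointwise fixes every curve.
\end{proof}

In the same way, the isomorphism $\C(S_{0,5})\to\C(S_{1,2})$ gives the version
of the theorem for $S_{1,2}$ and the group $\Aut(\C(S_{1,2}))$.

\begin{proof}[Proof of Theorem \ref{main} for $\xi(S)\le1$]
If $S$ is a sphere with at most three punctures, then $\C(S)$ is empty.
Otherwise $S$ is $S_{0,4}$, $S_{1,0}$ or $S_{1,1}$, and by convention $\C(S)$
is the Farey complex, whose edges join Farey neighbors. Each edge lies in
exactly two triangles, the dual graph is a trivalent tree, and $\Mod^\pm(S)$ is
transitive on triangles with ordered vertices.

Fix a triangle $T$, and let $\XX_i$ be spanned by the triangles within distance
$i$ of $T$ in the dual tree. These finite sets exhaust $\C(S)$. Up to a mapping
class, a locally injective simplicial map $\XX_i\to\C(S)$ fixes $T$ pointwise.
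If it fixes one triangle pointwise, then local injectivity forces it to fix
each adjacent triangle of $\XX_i$ pointwise. Hence it is the identity, and
$\XX_i$ is rigid. By the same reasoning, a mapping class fixing $T$ pointwise
fixes every curve.
\end{proof}

\end{document}
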